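\documentclass[letterpaper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\pa}{\partial}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Vol}{\mathrm{Vol}}

\title[Escobar-Yamabe constants and normal geodesics]{Escobar-Yamabe constants of Poincar\'e-Einstein manifolds by comparison along normal geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(X^n,g_+)$, $n\geq 3$, be a $C^{3,\alpha}$ conformally compact Poincar\'e-Einstein manifold. Chen, Lai and Wang bounded the Yamabe constant of its conformal infinity in terms of the second type Escobar-Yamabe constant of its compactification, with equality only for hyperbolic space. We give an elementary proof of the inequality and of its equality case in all dimensions. We exhaust $X$ by domains chosen with the first eigenfunction of the conformal Laplacian of $\pa X$, and complete a square along the geodesics normal to their boundaries. The same domains give a half-page proof of the relative volume inequality of Li, Qing and Shi. No nonlinear partial differential equation is solved, and the positive mass theorem is not used.
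\end{abstract}

\maketitle

\section{Introduction}

Let $\overline X$ be a compact connected smooth manifold of dimension $n\geq3$, with interior $X$ and nonempty boundary $\pa X$. Fix $x\in C^\infty(\overline X)$ which is positive in $X$ and vanishes exactly to first order on $\pa X$. A smooth metric $g_+$ on $X$ is a $C^{3,\alpha}$ conformally compact Poincar\'e-Einstein metric if
$$
\mathrm{Ric}_{g_+}=-(n-1)g_+
$$
and $x^2g_+$ extends to a $C^{3,\alpha}$ metric on $\overline X$. By a \emph{defining function} we mean a function $\rho=e^\varphi x$ with $\varphi\in C^{3,\alpha}(\overline X)\cap C^\infty(X)$. It determines a compactification $\bar g=\rho^2g_+$, a boundary metric $\hat g=\bar g|_{\pa X}$, and an energy
$$
E(\rho)=\int_XR_{\bar g}\,\ud V_{\bar g}+2\int_{\pa X}H_{\bar g}\,\ud S_{\hat g},
$$
where $R$ is the scalar curvature and $H$ is the trace of the second fundamental form. The Yamabe constant of the conformal infinity and the second type Escobar-Yamabe constant \cite{Es} are
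$$
Y=Y(\pa X,[\hat g])=\inf_\rho\frac{\int_{\pa X}R_{\hat g}\,\ud S_{\hat g}}{\Vol(\pa X,\hat g)^{\frac{n-3}{n-1}}},
\qquad
Q=Q(\overline X,\pa X,[\bar g])=\inf_\rho\frac{E(\rho)}{\Vol(\pa X,\hat g)^{\frac{n-2}{n-1}}}.
$$
For $n=3$, the Gauss-Bonnet theorem gives $Y=4\pi\chi(\pa X)$. The model is the hyperbolic space $\mathbb H^n$, compactified as usual by the closed unit ball. There $Y$ equals $Y(S^{n-1})=(n-1)(n-2)\omega^{2/(n-1)}$, where $\omega$ is the volume of the unit $(n-1)$-sphere.

The purpose of this paper is to give a simple proof of the following theorem.

\begin{theorem}[Chen-Lai-Wang \cite{CLW}, Wang-Wang \cite{WW}]\label{thm.main}
Let $(X^n,g_+)$ be a $C^{3,\alpha}$ conformally compact Poincar\'e-Einstein manifold.
\begin{itemize}
\item If $n\geq4$, then $\displaystyle Y\leq\frac{n-2}{4(n-1)}\,Q^2$.
\item If $n=3$, then $32\pi\chi(\pa X)\leq Q^2$.
\end{itemize}
In either case, equality holds exactly when $(X,g_+)$ is isometric to $\mathbb H^n$. Moreover, $Q>0$ whenever $Y\geq0$.
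\end{theorem}

Chen, Lai and Wang assumed that $n\leq7$, or that $X$ is spin or locally conformally flat. Adapting the method of Gursky-Han \cite{GH}, they applied an Obata type identity to a metric attaining $Q$, whose existence they obtained from results resting on the positive mass theorem. Wang and Wang removed the extra assumptions. They applied the identity to subcritical minimizers, and determined the sign of $Q$ from the work of Lee \cite{Le} and Qing \cite{Qi}. Raulot \cite[Theorem 3.1]{Ra} used the identity to compare the first eigenvalues of the conformal half-Laplacian and the conformal Laplacian of $\pa X$; taking infima in his estimate also gives the inequality.

The equality case is harder, because $Q$ is not known in advance to be attained. In \cite{WW} it is deduced from Escobar's existence theorem, the rigidity argument of \cite{CLW}, the solution of the Yamabe problem, and Corollary \ref{cor} below. In general dimensions that corollary comes from the next theorem. Put
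$$
\Theta(p)=\lim_{r\to\infty}\frac{\Vol(B_r(p),g_+)}{\Vol(B_r,g_{\mathbb H})},\qquad p\in X.
$$
By the Bishop-Gromov theorem this ratio is nonincreasing in $r$, $\Theta(p)\leq1$, and $\Theta(p)=1$ only for $\mathbb H^n$.

\begin{theorem}[Dutta-Javaheri \cite{DJ}, Li-Qing-Shi \cite{LQS}]\label{thm.vol}
Let $(X^n,g_+)$ be as in Theorem \ref{thm.main}, with $Y>0$. Then for every $p\in X$,
$$
\left(\frac{Y}{Y(S^{n-1})}\right)^{\frac{n-1}{2}}\leq\Theta(p).
$$
\end{theorem}

\begin{corollary}\label{cor}
If $Y\geq Y(S^{n-1})$, in particular if the conformal infinity is the round sphere, then $(X,g_+)$ is isometric to $\mathbb H^n$.
\end{corollary}

The proof of Theorem \ref{thm.vol} in \cite{LQS} estimates the total scalar curvature of large geodesic spheres, which requires a fine study of the cut locus. See \cite{WZ} for an extension to fractional Yamabe constants.

We prove Theorems \ref{thm.main} and \ref{thm.vol} together, using none of these works. Given $\rho$, a linear equation on $\pa X$ produces hypersurfaces near infinity whose scalar curvature is asymptotic to a constant multiple of $\rho^2$. The Gauss and Riccati equations then control their normal geodesics. Looking at the one normal geodesic that reaches $p$ first gives Theorem \ref{thm.vol}. Completing a square along all of them bounds $E(\rho)$ from below for \emph{every} $\rho$, so neither a minimizer nor the Obata identity is needed. The same square decides the equality case. Apart from classical comparison geometry, the only tools are linear elliptic theory and the Sobolev trace embedding, without its sharp constant.

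Several ingredients have a history. Lemma \ref{lem.comp} is the comparison theorem of Heintze-Karcher \cite{HK} and Kasue \cite{Ka}, combined with the Gauss equation. Savo \cite{Sa} used such comparison to estimate Robin eigenvalues. Hypersurfaces near infinity were used to prove the connectedness of $\pa X$ in \cite{WY,CG}, and to study the spectrum, the Cheeger constant and the inscribed radius in \cite{Wa,HMR,J2}. The comparison of the distance function with $-\log x$ in Section \ref{sec.vol} is in the spirit of \cite{DJ,LQS,J1}, and the determinant estimate in Section \ref{sec.eq} is the familiar one from the Alexandrov-Bakelman-Pucci method. What we believe to be new is the choice of hypersurfaces adapted to a given $\rho$, and the proofs of both theorems that result from it.

The paper \cite{CLW} contains a second rigidity theorem. Gursky and Han \cite{GH} proved an inequality between $Y$ and the first type Escobar-Yamabe constant, and showed that equality forces the minimizing compactification to be Einstein. Chen, Lai and Wang concluded that $X$ is then hyperbolic space. For completeness we include this step, which is a classical argument \cite{Ob,Ta,Qi} when carried out in the metric $g_+$.

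\begin{theorem}\label{thm.E}
Let $(X^n,g_+)$ be as in Theorem \ref{thm.main}. If some compactification $\rho^2g_+$ is Einstein, then $(X,g_+)$ is isometric to $\mathbb H^n$.
\end{theorem}

Section \ref{sec.pre} contains the comparison lemma and the construction of the hypersurfaces. Theorem \ref{thm.vol} and Corollary \ref{cor} are proved in Section \ref{sec.vol}, Theorem \ref{thm.main} in Section \ref{sec.main}, and Theorem \ref{thm.E} in Section \ref{sec.E}.

\section{Normal Geodesics and Level Sets}\label{sec.pre}

From now on $m=n-1$. Norms, derivatives, distances and integrals refer to $g_+$ unless another metric is indicated. For any defining function $\rho$, the Einstein equation forces $|\ud\rho|_{\bar g}=1$ on $\pa X$. Hence $v=1/\rho$ satisfies
\begin{equation}\label{eq.v}
|\nabla v|=v|\ud\rho|_{\bar g}=v+O(1),\qquad
\nabla^2v=v|\ud\rho|^2_{\bar g}\,g_+-v^2\bar\nabla^2\rho=v\,g_++O(1).
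\end{equation}

Let $\Omega\subset X$ be a closed domain with smooth compact boundary $\Sigma$. For $y\in\Sigma$, let $s$ be the arclength along the inward normal geodesic from $y$, and let $\ell(y)$ be the time up to which this geodesic minimizes the distance to $\Sigma$. Outside a null set, $\Omega$ is parametrized by the pairs $(y,s)$ with $0\leq s<\ell(y)$, and $\ud V=J\,\ud s\,\ud S$ with $J(y,0)=1$. A prime denotes $\pa_s$. The function $\mu=-J'/(mJ)$ is the average of the principal curvatures of the parallel hypersurfaces, so $\mu=H/m$ on $\Sigma$. Since $\mathrm{Ric}=-mg_+$, the traced Riccati and Gauss equations and the Cauchy-Schwarz inequality give
\begin{equation}\label{eq.RG}
\mu'\geq\mu^2-1\quad\text{for }0\leq s<\ell,\qquad\qquad
R_\Sigma\leq m(m-1)(\mu^2-1)\quad\text{on }\Sigma .
\end{equation}

\begin{lemma}\label{lem.comp}
Suppose that $\mu>0$ and $R_\Sigma>0$ on $\Sigma$. Define $T:\Sigma\to(0,\infty)$ by $R_\Sigma=m(m-1)/\sinh^2T$, and put $\tau(y,s)=T(y)-s$. Then $\ell\leq T$, $\mu\geq\coth\tau$, and for all $r>0$,
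\begin{equation}\label{eq.HK}
\Vol\{\tau\leq r\}\leq\int_\Sigma\frac{\ud S}{\sinh^mT}\,\int_0^r\sinh^mt\,\ud t .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq.RG}, $\mu\geq\coth T$ on $\Sigma$. The function $\coth(T-s)$ solves $z'=z^2-1$ and blows up at $s=T$. So ODE comparison gives $\mu\geq\coth\tau$ and $\ell\leq T$. Integrating in $s$ gives $J\leq(\sinh\tau/\sinh T)^m$, and \eqref{eq.HK} follows.
\end{proof}

When $Y\geq0$, we define $\kappa_0\geq0$ by
$$
Y=m(m-1)\kappa_0^2 .
$$
In this notation, the inequalities to be proved are $Q\geq2m\kappa_0$ and $\kappa_0^m\leq\omega\,\Theta(p)$.

\begin{lemma}\label{lem.exh}
Suppose that $Y\geq0$, and let $\rho$ be a defining function with boundary metric $\hat g$. There are a constant $\kappa\geq0$ and a defining function $\tilde\rho$ such that
\begin{equation}\label{eq.kappa}
\kappa_0^m\leq\kappa^m\,\Vol(\pa X,\hat g),
\end{equation}
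and such that on the boundary $\Sigma_\eps$ of $\Omega_\eps=\{\tilde\rho\geq\eps\}$, uniformly as $\eps\to0$,
\begin{equation}\label{eq.level}
\mu=1+o(1),\qquad R_{\Sigma_\eps}=m(m-1)\big(\kappa^2+o(1)\big)\rho^2 .
\end{equation}
\end{lemma}

\begin{proof}
There are $\varphi\in C^{3,\alpha}(\pa X)$ and a locally constant function $\lambda$ on $\pa X$ with
$$
R_{e^{2\varphi}\hat g}=\lambda e^{-2\varphi}.
$$
Indeed, work on each component. If $m\geq3$, let $\lambda$ be the first eigenvalue of $-\frac{4(m-1)}{m-2}\Delta_{\hat g}+R_{\hat g}$, and let $e^{(m-2)\varphi/2}$ be a positive first eigenfunction. If $m=2$, let $\lambda$ be the mean of $R_{\hat g}$ and solve $2\Delta_{\hat g}\varphi=R_{\hat g}-\lambda$.

Extend $\varphi$ so that $\tilde\rho=e^\varphi\rho$ is a defining function. Applying \eqref{eq.v} to $\tilde\rho$ gives $\mu=1+o(1)$ on $\Sigma_\eps$. In the metric $\tilde\rho^2g_+$, the scalar curvature of the level sets of $\tilde\rho$ is continuous up to $\pa X$. On $\Sigma_\eps$ this metric is the constant multiple $\eps^2g_+$ of $g_+$. Therefore
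$$
R_{\Sigma_\eps}=\eps^2\big(\lambda e^{-2\varphi}+o(1)\big)=(\lambda+o(1))\rho^2 .
$$

Suppose that $\lambda>0$ on some component $N$ of $\pa X$. For small $\eps$, apply Lemma \ref{lem.comp} to the domain obtained from $X$ by removing only the collar $\{\tilde\rho<\eps\}$ of $N$. This domain lies within distance $\max T$ of its compact boundary, so it is compact, and $\pa X=N$. If instead $\lambda\leq0$ everywhere, then $\lambda\equiv0$, because $Y\geq0$ makes the total scalar curvature of $e^{2\varphi}\hat g$ nonnegative. In both cases $\lambda=m(m-1)\kappa^2$ for a constant $\kappa\geq0$. Finally, H\"older's inequality gives
$$
Y\leq\frac{\lambda\int_{\pa X}e^{(m-2)\varphi}\,\ud S_{\hat g}}{\big(\int_{\pa X}e^{m\varphi}\,\ud S_{\hat g}\big)^{\frac{m-2}{m}}}\leq\lambda\,\Vol(\pa X,\hat g)^{\frac2m},
$$
which is \eqref{eq.kappa}.
\end{proof}

If $Y>0$, then $\kappa>0$, so Lemma \ref{lem.comp} applies to $\Omega_\eps$ for small $\eps$. We then have
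\begin{equation}\label{eq.T}
\frac1{\sinh T}=(\kappa+o(1))\rho\quad\text{on }\Sigma_\eps,
\qquad\qquad
\int_{\Sigma_\eps}\rho^m\,\ud S\longrightarrow\Vol(\pa X,\hat g),
\end{equation}
the last integral being the $\bar g$-area of $\Sigma_\eps$.

\section{Proof of Theorem \ref{thm.vol} and Corollary \ref{cor}}\label{sec.vol}

Let $t=d(p,\cdot)$ and $v=1/x$. By \eqref{eq.v}, along unit speed geodesics from $p$ we have
$$
\frac{\ud}{\ud t}(v-\dot v)=-(v-\dot v)+O(1).
$$
So $v-\dot v$ is uniformly bounded, that is, $\langle\nabla t,\nabla\log v\rangle=1+O(x)$ almost everywhere. Since also $|\nabla\log v|=1+O(x)$, the locally Lipschitz function $b=t-\log v$ satisfies $|\nabla b|^2=O(x)$. In the compact metric $x^2g_+$ its gradient is therefore $O(x^{-1/2})$. This is integrable in $x$, so $b$ extends continuously to $\overline X$. Consequently $1/(x\sinh t)$ extends continuously to $\pa X$, with positive boundary value $a=2e^{-b}$.

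In a collar of $\pa X$ we have $\ud V=(1+o(1))\,x^{-m-1}\,\ud x\,\ud S_0$, where $\ud S_0$ is the measure induced on $\pa X$ by $x^2g_+$. The ball $B_r(p)$ is given there by $x>(1+o(1))/(a\sinh r)$ as $r\to\infty$. Hence $\Vol\,B_r(p)\sim\frac1m\sinh^mr\int_{\pa X}a^m\,\ud S_0$, which means that
$$
\int_{\pa X}a^m\,\ud S_0=\omega\,\Theta(p).
$$

Given $\eta>0$, choose a defining function $\rho$ with $a\leq\rho/x\leq(1+\eta)a$ on $\pa X$, and apply Lemma \ref{lem.exh}. Let $y$ be a point of $\Sigma_\eps$ closest to $p$. A shortest segment from $y$ to $p$ minimizes the distance to $\Sigma_\eps$, so $t(y)\leq\ell(y)\leq T(y)$. By \eqref{eq.T},
$$
(\kappa+o(1))\rho(y)=\frac1{\sinh T(y)}\leq\frac1{\sinh t(y)}\leq(1+o(1))\rho(y).
$$
Thus $\kappa\leq1$, and \eqref{eq.kappa} gives
$$
\kappa_0^m\leq\Vol(\pa X,\hat g)\leq(1+\eta)^m\,\omega\,\Theta(p).
$$
Letting $\eta\to0$ proves Theorem \ref{thm.vol}. If $Y\geq Y(S^{n-1})$, we get $\Theta(p)=1$, which proves Corollary \ref{cor}. \qed

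\section{Proof of Theorem \ref{thm.main}}\label{sec.main}

If $Y<0$, the inequality is trivially strict. So we assume $Y\geq0$ throughout this section.

\subsection{Completing the square}
Let $\rho$ be any defining function with $\Vol(\pa X,\hat g)=1$, and put $G=|\nabla\log\rho|$. Take $\kappa\geq\kappa_0$ and $\Omega_\eps$ from Lemma \ref{lem.exh}. Let $E_\eps$ be defined like $E(\rho)$, with $(\Omega_\eps,\Sigma_\eps)$ in place of $(X,\pa X)$, so that $E_\eps\to E(\rho)$. With $\nu$ the outward unit normal, the conformal transformation laws read
$$
R_{\bar g}\,\ud V_{\bar g}=-m\rho^{n-2}\big(n+2\Delta\log\rho+(n-2)G^2\big)\ud V,\qquad
H_{\bar g}\,\ud S_{\bar g}=m\rho^{n-2}(\mu+\pa_\nu\log\rho)\,\ud S .
$$
An integration by parts gives
\begin{equation}\label{eq.energy}
\frac{E_\eps}{m}=\int_{\Omega_\eps}\rho^{n-2}\big((n-2)G^2-n\big)\ud V+2\int_{\Sigma_\eps}\mu\,\rho^{n-2}\,\ud S .
\end{equation}

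Let $f(y,s)\geq0$ be continuous, and $C^1$ in $s$, with $f$ and $f'$ bounded. Along each normal geodesic,
$$
-(f\rho^{n-2}J)'\geq\big(m\mu f-f'-(n-2)fG\big)\rho^{n-2}J .
$$
Integrate over $0\leq s<\ell(y)$, drop the nonnegative term at the far end, and integrate over $y$. This gives
$$
\int_{\Sigma_\eps}f\rho^{n-2}\,\ud S\geq\int_{\Omega_\eps}\rho^{n-2}\big(m\mu f-f'-(n-2)fG\big)\ud V .
$$
Combining this with \eqref{eq.energy}, we obtain
\begin{equation}\label{eq.square}
\frac{E_\eps}{m}\geq2\int_{\Sigma_\eps}(\mu-f)\rho^{n-2}\,\ud S+\int_{\Omega_\eps}\rho^{n-2}\big((n-2)(G-f)^2+D\big)\ud V,
\end{equation}
where $D=2m\mu f-2f'-(n-2)f^2-n$.

\medskip
\noindent\textit{The case $Y>0$.} The flat compactification of $\mathbb H^n$ has $\rho=1/(1+\cosh t)$ and $G=\tanh(t/2)$, where $t$ is the distance to the origin. We therefore take $f=\tanh(\tau/2)$. Then $-2f'=1-f^2$, and Lemma \ref{lem.comp} gives $2\mu f\geq2f\coth\tau=1+f^2$. Hence
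$$
D\geq m(1+f^2)+(1-f^2)-(n-2)f^2-n=0 .
$$
On $\Sigma_\eps$ we have $\mu-f\geq\coth T-\tanh(T/2)=1/\sinh T$. So \eqref{eq.square} and \eqref{eq.T} yield
\begin{equation}\label{eq.key}
E(\rho)\geq2m\kappa+m(n-2)\limsup_{\eps\to0}\int_{\Omega_\eps}\rho^{n-2}\Big(G-\tanh\frac\tau2\Big)^2\ud V .
\end{equation}
As $\kappa\geq\kappa_0$ and $\rho$ is arbitrary, $Q\geq2m\kappa_0$. This is the inequality of Theorem \ref{thm.main}, both for $n\geq4$ and for $n=3$.

\medskip
\noindent\textit{The case $Y=0$.} Here only strictness is at issue. Take $f=1$, so that $D=2m(\mu-1)$. By \eqref{eq.RG} and \eqref{eq.level}, we have $\mu-1\geq-o(\eps^2)$ on $\Sigma_\eps$, and $(\mu-1)'\geq\mu^2-1\geq2(\mu-1)$. Following the gradient lines of $\tilde\rho$ near $\pa X$ and using \eqref{eq.v}, we see that the distance to $\Sigma_\eps$ satisfies $s\leq\log(\rho/\eps)+C$. Hence
$$
\mu-1\geq-o(\eps^2)e^{2s}\geq-o(1)\rho^2\quad\text{uniformly on }\Omega_\eps .
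$$
Since $\bar g$ has finite volume and the $\bar g$-areas of $\Sigma_\eps$ are bounded, \eqref{eq.square} gives
$$
E(\rho)\geq m(n-2)\int_X\rho^{n-2}(G-1)^2\,\ud V .
$$
The right side is positive, because $G=0$ at a maximum point of $\rho$.

\medskip
In both cases, after scaling, $E(\rho)>0$ for every defining function $\rho$. Put $k=(n-2)/2$ and $g_0=x^2g_+$, and write $\rho=u^{1/k}x$. Then $E(\rho)$ is the quadratic form
$$
\int_X\Big(\frac{4m}{n-2}|\ud u|_{g_0}^2+R_{g_0}u^2\Big)\ud V_{g_0}+2\int_{\pa X}H_{g_0}u^2\,\ud S_0 ,
$$
and $\Vol(\pa X,\hat g)=\int_{\pa X}u^{m/k}\,\ud S_0$. The first eigenfunction of this form in $L^2(g_0)$ is positive on $\overline X$, of class $C^{3,\alpha}$, and smooth in $X$. It thus corresponds to a defining function, so the first eigenvalue is positive. Therefore
\begin{equation}\label{eq.coercive}
E(\rho)\geq c\,\|u\|^2_{H^1(g_0)}
\end{equation}
for some $c>0$. The trace embedding $H^1(g_0)\to L^{m/k}(\pa X)$ now gives $Q>0$. In particular, the inequality is strict when $Y=0$.

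\subsection{The equality case}\label{sec.eq}
For $\mathbb H^n$ we have $\kappa_0^m=\omega$, and the flat unit ball shows that $Q\leq2m\omega^{1/m}$. So equality holds.

Conversely, suppose that equality holds, so that $Q=2m\kappa_0>0$. By Corollary \ref{cor}, it is enough to prove that $\kappa_0^m\geq\omega$. The idea is that $G$, and hence $\tau$, is small near the maximum point of an almost minimizing $\rho$, while \eqref{eq.HK} limits the volume on which $\tau$ can be small.

Take $\rho_j=u_j^{1/k}x$ with unit boundary volume and $E(\rho_j)\to Q$. By \eqref{eq.coercive}, we may replace $u_j$ by the minimizer of the quadratic form with the same boundary values. This solves a linear Dirichlet problem, and it is positive by uniqueness of the minimizer and the strong maximum principle. Now $\rho_j^2g_+$ is scalar flat, that is,
\begin{equation}\label{eq.flat}
\Delta\rho_j^k+\tfrac{n(n-2)}4\rho_j^k=0 .
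\end{equation}
Let $\rho_j$ attain its maximum $M_j$ at $p_j\in X$, and put $G_j=|\nabla\log\rho_j|$. Below, $c$ and $C$ are positive constants independent of $j$ and $r$.

Being $C^{3,\alpha}$ conformally compact, $g_+$ has positive injectivity radius, and its curvature tensor and the first derivative of that tensor are bounded. So the Harnack and interior Schauder estimates for \eqref{eq.flat} are uniform on $X$, and they give
\begin{equation}\label{eq.C3}
|\nabla\log\rho_j|+|\nabla^3\log\rho_j|\leq C\quad\text{on }X .
\end{equation}

\begin{itemize}
\item[(a)] \emph{We have $\rho_j\geq c$ on $B_1(p_j)$.}

\noindent\textit{Proof.} Use collar coordinates $(y,x)\in\pa X\times[0,x_0]$, in which $u_j\leq(M_j/x)^k$. Fix $y$, and put $h=u_j(y,0)$ and $x_1=M_j(2/h)^{1/k}$. If $x_1>x_0$, then $h^{1/k}\leq CM_j$. Otherwise $u_j(y,x_1)\leq h/2$, so $h^2/4\leq x_1\int_0^{x_0}(\pa_xu_j)^2\,\ud x$. Since $m/k=2+1/k$, in both cases
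$$
h^{m/k}\leq CM_j^m+CM_j\int_0^{x_0}(\pa_xu_j)^2\,\ud x .
$$
Integrating over $\pa X$ and using \eqref{eq.coercive}, we get $1\leq CM_j^m+CM_j$. So $M_j\geq c$, and the claim follows from \eqref{eq.C3}.

\smallskip
\item[(b)] \emph{For $0<r<c$ there is a set $S_j\subset B_1(p_j)$ with}
$$
2G_j\leq r+Cr^{4/3}\ \text{ on }S_j,\qquad \Vol\,S_j\geq(1-Cr^{1/3})\,\frac{\omega r^n}{n}.
$$

\noindent\textit{Proof.} The symmetric endomorphism $A=-2\nabla^2\log\rho_j(p_j)$ is nonnegative, and by \eqref{eq.flat} its trace is $n$. So $\det(A+r^{1/3}I)\leq(1+r^{1/3})^n$ by the arithmetic-geometric mean inequality. Let $S_j$ be the image under $\exp_{p_j}$ of the ellipsoid
$$
\{\xi\in T_{p_j}X:\ |(A+r^{1/3}I)\xi|\leq r\}.
$$
This ellipsoid has volume at least $(1+r^{1/3})^{-n}\omega r^n/n$, and on it $|\xi|\leq r^{2/3}$ and $|A\xi|\leq r$. The volume bound follows, since $\exp_{p_j}$ is injective there with Jacobian $1+O(|\xi|^2)$. Taylor's formula and \eqref{eq.C3} give $2G_j(\exp_{p_j}\xi)\leq|A\xi|+C|\xi|^2$, which is the other bound.
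\end{itemize}

Now apply \eqref{eq.key} to $\rho_j$, with its constant $\kappa_j\geq\kappa_0$. Since $E(\rho_j)\to2m\kappa_0$, we have $\kappa_j\to\kappa_0$, and the last term of \eqref{eq.key} tends to zero. By (a) and \eqref{eq.T}, we can choose $\eps=\eps_j$ so small that the domain associated with $\rho_j$ contains $B_1(p_j)$, and that its boundary $\Sigma^j$ and functions $T_j$, $\tau_j$ satisfy
$$
\int_{B_1(p_j)}\Big(G_j-\tanh\frac{\tau_j}2\Big)^2\ud V\longrightarrow0,
\qquad
\int_{\Sigma^j}\frac{\ud S}{\sinh^mT_j}\longrightarrow\kappa_0^m .
$$
Fix a small $r$. By Chebyshev's inequality, $\tanh(\tau_j/2)\leq G_j+r^{4/3}$ on $S_j$ outside a subset whose volume tends to zero. Wherever this holds, (b) gives $\tau_j\leq r+Cr^{4/3}$. Applying \eqref{eq.HK} and letting $j\to\infty$, we find
$$
(1-Cr^{1/3})\,\frac{\omega r^n}{n}\leq\kappa_0^m\int_0^{r+Cr^{4/3}}\sinh^mt\,\ud t .
$$
Dividing by $r^n/n$ and letting $r\to0$ gives $\omega\leq\kappa_0^m$. This completes the proof of Theorem \ref{thm.main}. \qed

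\section{Proof of Theorem \ref{thm.E}}\label{sec.E}

Let $v=1/\rho$. The trace-free Ricci tensor of $v^{-2}g_+$ is $(n-2)/v$ times the trace-free part of $\nabla^2v$. So the hypothesis says that $\nabla^2v=Vg_+$ for some function $V$. Taking the divergence gives $\ud V=n\,\ud V-m\,\ud v$, so $V-v$ is constant. Thus $\nabla^2V=Vg_+$, and $V\to+\infty$ at $\pa X$.

Let $p$ be a minimum point of $V$. Along every unit speed geodesic from $p$ we have $V=V(p)\cosh s$, and in particular $V(p)>0$. It follows that $V=V(p)\cosh t$ with $t=d(p,\cdot)$, and that every geodesic from $p$ is minimizing. The equation $\Delta V=nV$ now reads $\Delta t=m\coth t$. So the balls centered at $p$ have the same volumes as in $\mathbb H^n$. Hence $\Theta(p)=1$, and $(X,g_+)$ is isometric to $\mathbb H^n$. \qed

\end{document}
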